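\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\proj}{\mathcal{P}_{\mathcal{F}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title{Generic Convergence of Noisy Projected Gradient Descent\\ to Local Minimizers over Arbitrary Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

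\begin{abstract}
We study whether noise makes projected gradient descent converge to local minimizers of a non-convex function over a closed convex set. Nouiehed, Lee and Razaviyayn conjectured that noise does not prevent convergence to strict saddle points. We first confirm this for every power-law schedule with vanishing noise level, using a polynomial of degree six and one linear constraint. Our main result is that such failures are exceptional. For every closed convex set, every twice continuously differentiable or merely weakly convex objective, and almost every linear perturbation of that objective, bounded iterates of projected stochastic gradient descent converge almost surely to a strict local minimizer. The previous results of this kind require a smooth active manifold, which they obtain by assuming that the problem is semialgebraic or definable. We need neither assumption. The key step shows that a local error bound alone forces the method with step-size $\gamma$ to leave a non-minimizing stationary point within $\mathcal{O}(\gamma^{-1}\log\gamma^{-1})$ iterations in expectation.
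\end{abstract}

\section{Introduction}

First order methods are used on non-convex problems in the hope that they find local minimizers. For smooth unconstrained problems this hope is well founded. Stochastic gradient descent with non-degenerate noise avoids strict saddle points almost surely \cite{pemantle,brandiere}, and so does randomly initialized gradient descent \cite{lee}. Escape times were bounded in \cite{ge,jin}. By Sard's theorem, after almost every linear perturbation of a $C^2$ objective, each stationary point is a strict saddle point or a strict local minimizer. Thus these methods generically converge only to local minimizers, and smoothness is the only structure needed.

Inequality constraints change the picture. Nouiehed, Lee and Razaviyayn \cite{nlr} found a problem on a half-plane where projected gradient descent converges to a strict saddle point from a set of initial points of positive measure. They conjectured that perturbed and stochastic versions of the method do not cure this. They also proved that testing approximate second order stationarity is NP-hard; see \cite{murty,ahmadi,kpp} for related hardness results. Whether some first order method reaches second order stationarity under inequality constraints was asked again in \cite{nr}. Algorithms designed for this setting solve quadratic sub-problems that are hard in general \cite{nlr,mokhtari}, restrict the number of constraints \cite{houdini}, or are analyzed for weaker second order conditions \cite{snap,ds}. For polyhedra, \cite{snap} observes that the exact weak and strong conditions agree on generic instances.

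The strongest guarantees for the plain method come from the theory of \emph{active manifolds}. Davis and Drusvyatskiy \cite{dd22} singled out the saddle points that lie on a smooth manifold along which the problem is smooth, and off which all subgradients are large. Bianchi, Hachem and Schechtman \cite{bhs} and Davis, Drusvyatskiy and Jiang \cite{ddj} proved that stochastic subgradient methods avoid such points, under additional regularity conditions. They concluded that, for almost every linear perturbation of a weakly convex problem \emph{definable in an o-minimal structure}, bounded iterates converge to a local minimizer. The result of \cite{ddj} also covers definable functions that are only subdifferentially regular. Recent work relaxes the hypotheses of saddle avoidance theorems in other directions \cite{qiu}, and shows that less regular functions can attract the iterates to non-minimizers \cite{lihu,jli}.

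In \cite{bhs,ddj}, definability is what supplies the manifold \cite{dil}. A general convex set has no such structure, even after perturbation (Remark~\ref{rem:manifold}). Neither does a general expected loss, which is the usual objective of a stochastic method. For instance, $\E|x-Z|$ has a dense set of kinks when $Z$ has a dense set of atoms.

In this paper, we first prove the conjecture of \cite{nlr} for power-law schedules (Theorem~\ref{thm:trap}). The example has a single linear constraint and only two stationary points. We then show that noise escapes every non-minimizing stationary point that satisfies a local error bound (Theorem~\ref{thm:escape}). No manifold, second derivative or strict complementarity is involved. Finally, we prove our main result (Theorem~\ref{thm:main}): for \emph{every} closed convex set and \emph{every} locally weakly convex objective, after almost every linear perturbation, bounded iterates of projected stochastic gradient descent converge almost surely to a strict local minimizer. The step-sizes may decay like $k^{-\alpha}$ for any $\alpha\in(0,1)$, provided the noise has enough moments.

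Several tools are borrowed. The use of the Moreau envelope as a Lyapunov function is due to Davis and Drusvyatskiy \cite{dd19}. The genericity argument combines Minty's parametrization \cite{minty} with the area formula, in the spirit of \cite{dl}. The exponential barrier in Section~\ref{sec:escape} is the one from Hopf's lemma \cite[Lemma~3.4]{gt}. The new step combines this barrier with a concave function of the envelope, which replaces the stable manifold arguments of earlier avoidance theorems.

\section{Stationary Points and the Noisy Projected Gradient Method}

Let $\F\subseteq\R^n$ be non-empty, closed and convex, with projection $\proj$ and normal cone $N_\F$. We study
\begin{equation}\label{eq:prob}
\min_{x\in\F}\; f(x).
\end{equation}

\begin{assumption}\label{as:f}
The function $f:\R^n\to\R$ is locally weakly convex: for every ball there is $\rho>0$ such that $f+\frac{\rho}{2}\|\cdot\|^2$ is convex on that ball.
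\end{assumption}

This covers $C^2$ functions, functions with locally Lipschitz gradient, and compositions of finite convex functions with $C^2$ maps. The subdifferential $\partial f(x)$ is obtained from that of the convex function $f+\frac\rho2\|\cdot\|^2$ by subtracting $\rho x$. It is non-empty and locally bounded, and equals $\{\nabla f(x)\}$ for smooth $f$. For $x\in\F$ put
\[
\res(x)\triangleq\dist\big(0,\partial f(x)+N_\F(x)\big).
\]
A point $\bar x\in\F$ is \emph{stationary} if $\res(\bar x)=0$. For $f\in C^2$ we follow \cite{nlr} and call a stationary point \emph{second order stationary} if $d^T\nabla^2f(\bar x)d\ge0$ whenever $\bar x+d\in\F$ and $\ip{\nabla f(\bar x)}{d}=0$. The other stationary points are \emph{strict saddle points}. Every local minimizer is second order stationary.

\begin{definition}\label{def:sub}
A stationary point $\bar x$ is \emph{subregular} if there is $K>0$ such that
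\[
\|x-\bar x\|\le K\res(x)\qquad\text{for all $x\in\F$ near $\bar x$.}
\]
\end{definition}

This error bound is known as strong metric subregularity of $\partial f+N_\F$ \cite{dr}. It implies that $\bar x$ is an isolated stationary point.

Starting from $x_1\in\F$, projected stochastic gradient descent computes
\begin{equation}\label{eq:sgd}
x_{k+1}=\proj\big(x_k-\gamma_k(g_k+\xi_k)\big),\qquad g_k\in\partial f(x_k).
\end{equation}
The step-sizes $\gamma_k>0$ are deterministic. We fix a filtration $(\mathcal G_k)$ such that $x_k,g_k$ are $\mathcal G_k$-measurable and $\xi_k$ is $\mathcal G_{k+1}$-measurable, and write $\E_k=\E[\,\cdot\mid\mathcal G_k]$.

\begin{assumption}\label{as:noise}
There is $q\ge4$, and for each $R>0$ there are $\kappa_R,\kappa_R'>0$, such that for all $k$, on the event $\{\|x_k\|\le R\}$,
\[
\E_k\xi_k=0,\qquad \E_k\xi_k\xi_k^T\succeq\kappa_RI,\qquad \E_k\|\xi_k\|^q\le\kappa_R'.
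\]
\end{assumption}

\begin{assumption}\label{as:step}
There are $a_1,a_2>0$ and $\alpha\in(0,1)$ such that $a_1k^{-\alpha}\le\gamma_k\le a_2k^{-\alpha}$ and $\alpha(1+q/2)>1$.
\end{assumption}

The noise may come from sampling or be injected. It may depend on the past and need not have a density. Fourth moments suffice when $\alpha>1/3$. Throughout, $c$ and $C$ denote positive constants that may change from line to line. We address two questions.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Question 1:} Does noise always keep projected gradient descent from converging to a strict saddle point?

\medskip
\textbf{Question 2:} For an arbitrary convex set and an arbitrary smooth or weakly convex objective, does \eqref{eq:sgd} converge to a local minimizer after almost every linear perturbation of the objective?
}}
\end{center}

\section{Noisy Projected Gradient Descent Can Be Trapped by a Strict Saddle Point Under One Linear Constraint}\label{sec:trap}

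To treat the perturbed and the stochastic method together, this section uses the iteration
\begin{equation}\label{eq:pert}
x_{k+1}=\proj\big(x_k-\gamma_k\nabla f(x_k)+\sigma_k\zeta_k\big),\qquad \gamma_k=ak^{-\alpha},\quad\sigma_k=bk^{-\beta},\quad k\ge k_0\ge1 .
\end{equation}
Here $a,b>0$, $0\le\alpha\le1$ and $\theta\triangleq2\beta-\alpha>0$. The last condition says that the noise level
\[
T_k\triangleq\sigma_k^2/\gamma_k=(b^2/a)\,k^{-\theta}
\]
tends to zero. The vectors $\zeta_k$ are independent and identically distributed. Their law is rotation invariant, with identity covariance and finite moments of all orders. Examples are the Gaussian law and the uniform law on a suitable ball or sphere. The choice $\beta=\alpha$ gives \eqref{eq:sgd}, and $\alpha=0$ gives perturbed projected gradient descent with a constant step-size.

Write $x=(u,w)\in\R^{n-1}\times\R$ and $s=\|u\|^2$. Our example is
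\begin{equation}\label{eq:ex}
\min_{u,w}\; f(u,w)\triangleq\frac{\|u\|^6}{6}+\frac{w\|u\|^2}{2}-\frac{w^2}{2}+\frac{w^3}{3}\qquad\text{s.t.}\quad w\ge0 .
\end{equation}
The objective is coercive on the feasible set, and
\[
\nabla_uf=(s^2+w)u,\qquad \partial_wf=s/2-w+w^2 .
\]
Hence there are exactly two stationary points. The point $(0,1)$ is the global minimizer. At the origin the gradient vanishes and the feasible direction $(0,1)$ has curvature $-1$, so the origin is a strict saddle point.

The trap works as follows. Near the origin, the gradient pushes $w$ back to zero while $w<s/2$. Crossing this ridge costs about $s^2/8$ in objective value, so the noise can do it only when $s\lesssim T_k^{1/2}$. However, the same noise spreads $u$ over the much larger region $s\lesssim T_k^{1/3}$. In high dimension, $u$ may never visit the small region from which escape is possible.

To make this precise, we use the intermediate scale $\ell_k=T_k^{2/5}$ and define
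\[
p=2+\lfloor15/\theta\rfloor,\qquad Y_k(x)=s-8w^2-2\gamma_ksw,\qquad \mathcal U_k=\{x:\ \ell_k\le s\le\epsilon,\ 0\le w\le\epsilon\ell_k\}.
\]
The \emph{truncated noise} is $\zeta_k\mathbf 1\{\|\zeta_k\|\le T_k^{-1/20}\}$.

\begin{lemma}\label{lem:drift}
Let $n\ge200(1+4/\theta)$. There are $\epsilon\in(0,1)$ and $C>0$ such that the following holds for all large $k$. Let $x\in\mathcal U_k$, let $x^+=(u^+,w^+)$ be the result of step $k$ of \eqref{eq:pert} from $x$ with truncated noise, and let $s^+=\|u^+\|^2$. Then $Y_k(x)\ge s/2$, $Y_{k+1}(x^+)>0$, and
\begin{align}
\E\big(\ell_{k+1}/Y_{k+1}(x^+)\big)^p&\le\big(\ell_k/Y_k(x)\big)^p+CT_k^{p/15},\label{eq:d1}\\
\E(w^+/\ell_{k+1})^{2p}&\le(w/\ell_k)^{2p}+CT_k^{p/15},\label{eq:d2}\\
\E(s^+)^p&\le s^p-\tfrac12\gamma_ks^{p+2}+CT_k^{p/15}.\label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:drift}.
\end{proof}

\begin{theorem}\label{thm:trap}
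Apply \eqref{eq:pert} to \eqref{eq:ex} with $n\ge200(1+4/\theta)$. For every $\delta\in(0,1)$ and all large $k_0$, there is a non-empty open set of initial points from which the iterates converge to the strict saddle point with probability at least $1-\delta$. If the noise is Gaussian, they converge to it with positive probability for every $k_0$ and every initial point.
\end{theorem}

\begin{proof}
All moments of $\zeta_k$ are finite, so the probability that truncation changes some $\zeta_k$ with $k\ge k_0$ tends to zero as $k_0\to\infty$. We may therefore work with truncated noise. Put
\[
W_k(x)=\big(\ell_k/Y_k(x)\big)^p+\big(w/(\epsilon\ell_k)\big)^{2p}+(s/\epsilon)^p,
\]
and start in the open set $\{\delta\epsilon/8<s<\delta\epsilon/4,\ 0<w<\delta\epsilon\ell_{k_0}/4\}$. For large $k_0$ this set lies in $\mathcal U_{k_0}$, and $W_{k_0}\le\delta/2+o(1)$ on it.

Let $\tau$ be the first $k$ with $x_k\notin\mathcal U_k$. If $\tau<\infty$, then $0<Y_\tau(x_\tau)\le\|u_\tau\|^2$, and so $W_\tau(x_\tau)\ge1$. By Lemma~\ref{lem:drift} and optional stopping,
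\[
\Prob(\tau<\infty)\le W_{k_0}(x_{k_0})+C\sum_{k\ge k_0}T_k^{p/15}\le\delta/2+o(1),
\]
because $p\theta/15>1$. Now apply the almost supermartingale theorem \cite{rs} to \eqref{eq:d3}, stopped at $\tau$. Almost surely on $\{\tau=\infty\}$, the sequence $s_k=\|u_k\|^2$ converges and $\sum_k\gamma_ks_k^{p+2}<\infty$. Since $\sum_k\gamma_k=\infty$, we get $s_k\to0$. Also $w_k\le\epsilon\ell_k\to0$. This proves the first claim.

With Gaussian noise, each iterate after the first has positive probability of lying in any given non-empty open subset of $\{w>0\}$. The second claim follows from the first and the Markov property.
\end{proof}

Thus Question 1 has a negative answer, as conjectured in \cite{nlr}. The saddle point of \eqref{eq:ex} is not subregular, since $\res(u,0)=\|u\|^5$. The next section shows that, under Assumptions~\ref{as:noise} and~\ref{as:step}, every such example must share this feature.

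\section{Noise Escapes Every Subregular Saddle Point, With or Without an Active Manifold}\label{sec:escape}

Assumption~\ref{as:f} is in force from now on. Fix a closed ball $\ball$ whose interior meets $\F$, and let $\rho$ be a weak convexity constant for a larger concentric ball. Then
\begin{equation}\label{eq:wc}
f(y)\ge f(x)+\ip{g}{y-x}-\tfrac\rho2\|y-x\|^2\qquad\text{for } x,y\in\ball,\ g\in\partial f(x).
\end{equation}
Define the Moreau envelope
\[
\Phi(z)\triangleq\min_{y\in\F\cap\ball}\; f(y)+\rho\|z-y\|^2,\qquad z\in\R^n,
\]
and let $\pi(z)$ be the minimizer. It is the proximal point at $2z$ of the convex function $f/\rho+\frac12\|\cdot\|^2$ restricted to $\F\cap\ball$. The following facts are therefore standard \cite{rw}. The map $\pi$ is $2$-Lipschitz. The function $\Phi$ is bounded below and continuously differentiable, and $\Phi\le f$ on $\F\cap\ball$. Moreover, for $z\in\R^n$ and $x\in\F\cap\operatorname{int}\ball$,
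\begin{equation}\label{eq:minty}
\nabla\Phi(z)=2\rho\big(z-\pi(z)\big),\qquad\quad x=\pi(z)\iff2\rho(z-x)\in\partial f(x)+N_\F(x).
\end{equation}
In particular, such an $x$ is stationary if and only if $\nabla\Phi(x)=0$. The next lemma is from \cite{dd19}; we include its short proof.

\begin{lemma}\label{lem:step}
Let $x\in\F\cap\ball$, $g\in\partial f(x)$, $h\in\R^n$ and $\gamma>0$. Then
\[
\Phi\big(\proj(x-\gamma h)\big)\le f(\pi(x))+\rho\|x-\gamma h-\pi(x)\|^2=\Phi(x)-\gamma\ip{\nabla\Phi(x)}{h}+\rho\gamma^2\|h\|^2,
\]
and $\ip{\nabla\Phi(x)}{g}\ge\frac14\|\nabla\Phi(x)\|^2$.
\end{lemma}

\begin{proof}
For the first claim, take $y=\pi(x)$ in the definition of $\Phi$ and use that $\proj$ is non-expansive. Next, $f(y)+\rho\|x-y\|^2\le f(x)$, so \eqref{eq:wc} gives $\ip{g}{x-y}\ge\frac\rho2\|x-y\|^2$. Multiply by $2\rho$.
\end{proof}

At a subregular point, the objective either grows quadratically or can be decreased quadratically at every scale. The growth statement is known in greater generality \cite{dmn}.

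\begin{lemma}\label{lem:dich}
Let $0\in\operatorname{int}\ball$ be a subregular stationary point with $f(0)=0$. There are $\mu,r_0>0$ such that
\begin{equation}\label{eq:local}
\mu\|z\|\le\|\nabla\Phi(z)\|\le6\rho\|z\|\quad\text{and}\quad|\Phi(z)|\le3\rho\|z\|^2\qquad\text{for }\|z\|\le r_0 .
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] If $0$ is a local minimizer, then $f(x)\ge\Phi(x)\ge\mu^2\|x\|^2/(4\rho)$ for all $x\in\F$ near $0$.
\item[(ii)] Otherwise, for every $t\in(0,r_0]$ there is $y\in\F\cap\ball$ with $\|y\|\le2t$ and $f(y)\le-\mu t^2/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi(0)=0$, hence $\Phi(0)=0$ and $\|\pi(z)\|\le2\|z\|$. This gives the upper bound on $\|\nabla\Phi\|$ and, by integration, the bound on $|\Phi|$. Choose $r_0$ so that the ball of radius $2r_0$ lies in $\operatorname{int}\ball$ and in the neighborhood of Definition~\ref{def:sub}. By \eqref{eq:minty}, $\res(\pi(z))\le\|\nabla\Phi(z)\|$ for $\|z\|\le r_0$. Therefore
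\[
\|z\|\le\|\pi(z)\|+\|z-\pi(z)\|\le\big(K+1/(2\rho)\big)\|\nabla\Phi(z)\|,
\]
which completes \eqref{eq:local}.

Claim (i) follows from $\Phi(x)=f(\pi(x))+\|\nabla\Phi(x)\|^2/(4\rho)$, since $f(\pi(x))\ge0$ for $x$ near $0$.

For (ii), let $z$ minimize
\[
\Phi(z)+\tfrac\mu4\big(\|z\|-t/2\big)_+^2\qquad\text{over }\|z\|\le t .
\]
Some feasible point of norm at most $t/2$ has $\Phi\le f<0$. So the minimum is negative and $z\ne0$. If $\|z\|<t$, the first order condition gives $\|\nabla\Phi(z)\|\le\frac\mu2\|z\|$, contradicting \eqref{eq:local}. Hence $\|z\|=t$ and $\Phi(z)<-\mu t^2/16$. Take $y=\pi(z)$.
\end{proof}

\begin{theorem}\label{thm:escape}
Let Assumptions~\ref{as:f} and~\ref{as:noise} hold, let $\bar x$ be a subregular stationary point that is not a local minimizer, and let $\Lambda\ge1$. There are $r,\bar\gamma,C>0$ with the following property. Suppose that $0<\gamma\le\bar\gamma$ and $\gamma\le\gamma_k\le\Lambda\gamma$ for $N\le k<N'$. Let $\tau$ be the first $k\ge N$ at which the iterates \eqref{eq:sgd} satisfy $\|x_k-\bar x\|>r$. Then
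\[
\E\big[\min\{\tau,N'\}-N\big]\le C\gamma^{-1}\log\gamma^{-1}.
\]
\end{theorem}

\begin{proof}
Translate so that $\bar x=0$ and $f(0)=0$, and let $\ball$ be the unit ball. We take $r\le r_0$ and $\bar\gamma\le1/2$. The constants below do not depend on $r$, $\gamma$ or $k$. Consider an index $N\le k<N'$ with $\|x_k\|\le r$, and write
\[
x=x_k,\qquad h=g_k+\xi_k,\qquad z=x-\gamma_kh,\qquad S=1+\|x\|^2/\gamma .
\]
We have $\E_k\|h\|^4\le C$ and $\E_khh^T\succeq cI$. H\"older's inequality $\E X^2\le(\E|X|)^{2/3}(\E X^4)^{1/3}$ then gives $\kappa>0$ such that
\begin{equation}\label{eq:excite}
\E_k|\ip{e}{h}|\ge\kappa\|e\|\qquad\text{for every $\mathcal G_k$-measurable vector $e$.}
\end{equation}

\emph{Step 1: the envelope decreases outside a core of radius $\mathcal O(\sqrt\gamma)$.}
Put $Y=\Phi/\gamma$. By Lemma~\ref{lem:step}, $Y(x_{k+1})\le Y(x)+\delta_1$, where
\[
\delta_1=\big(-\gamma_k\ip{\nabla\Phi(x)}{h}+\rho\gamma_k^2\|h\|^2\big)/\gamma .
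\]
The same lemma and \eqref{eq:local} give, with $c_1=\mu^2/4$ and some $C_1\ge c_1$,
\begin{equation}\label{eq:delta1}
\E_k\delta_1\le\gamma(C_1-c_1S),\qquad\E_k\delta_1^2\le C\gamma S .
\end{equation}
Say that $x$ is in the \emph{core} if $S\le2C_1/c_1$. Outside the core, $\E_k\delta_1\le-c_1\gamma S/2$. In the core, \eqref{eq:local} gives $Y(x)>-M$, where $M=6\rho C_1/c_1$.

\emph{Step 2: a target below the core.}
Apply Lemma~\ref{lem:dich}(ii) with $t^2=16(M+\rho)\gamma/\mu$, which is allowed for small $\bar\gamma$. We obtain a deterministic point $y\in\F\cap\ball$ with
\[
\|y\|^2\le C\gamma,\qquad f(y)\le-(M+\rho)\gamma .
\]
Put $D=\|x-y\|^2/\gamma$. Since $\Phi(x)\le f(y)+\rho\|x-y\|^2$,
\begin{equation}\label{eq:target}
D\le1\quad\Longrightarrow\quad Y(x)\le-M .
\end{equation}
Consequently $1<D\le D_0$ in the core, for a constant $D_0$.

\emph{Step 3: a barrier around the target.}
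Let
\[
\Delta=\big(\|z-y\|^2-\|x-y\|^2\big)/\gamma=\big(-2\gamma_k\ip{x-y}{h}+\gamma_k^2\|h\|^2\big)/\gamma .
\]
We have $f(y)\le0$ and $f(x)\ge\Phi(x)\ge-3\rho\|x\|^2$. So \eqref{eq:wc} gives
\[
\ip{g_k}{y-x}\le3\rho\|x\|^2+\tfrac\rho2\|x-y\|^2\le C\gamma(1+D).
\]
Also, \eqref{eq:excite} gives $\E_k|\Delta|\ge2\kappa\sqrt{\gamma D}-C\gamma$. Hence, for a constant $C_2$ and small $\bar\gamma$,
\begin{equation}\label{eq:Delta}
\E_k\Delta\le C_2\gamma(1+D),\qquad\text{and}\qquad\E_k|\Delta|\ge\kappa\sqrt{\gamma D}\quad\text{if }D\ge1 .
\end{equation}
Choose $A>0$ with $A^2\kappa^2/3\ge2AC_2+1$. Then fix $r$, and decrease $\bar\gamma$, so that $A\kappa(r+\|y\|)\le1$. In particular, $A\kappa\sqrt{\gamma D}\le1$. Define
\[
Q(x')=\exp\big(-A\|x'-y\|^2/\gamma\big),\qquad\omega(t)=e^{-t}-1+t .
\]
Since $y\in\F$, we have $Q(x_{k+1})\ge Q(z)$. Moreover, $Q(z)-Q(x)=Q(x)\big(\omega(A\Delta)-A\Delta\big)$.

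The function $\omega$ is convex, non-negative, and increasing on $[0,\infty)$. It satisfies $\omega(t)\ge\omega(|t|)$ for all $t$, and $\omega(t)\ge t^2/3$ on $[0,1]$. If $D\ge1$, Jensen's inequality and \eqref{eq:Delta} yield
\[
\E_k\,\omega(A\Delta)\ge\omega\big(A\,\E_k|\Delta|\big)\ge A^2\kappa^2\gamma D/3 .
\]
Using \eqref{eq:Delta} once more, we conclude that
\begin{equation}\label{eq:barrier}
\E_kQ(z)-Q(x)\ge\begin{cases}\gamma Q(x)&\text{if }D\ge1,\\-2AC_2\gamma&\text{if }D<1.\end{cases}
\end{equation}
Finally, $Q$ is $\sqrt{A/\gamma}$-Lipschitz, so $\E_k(Q(z)-Q(x))^2\le C\gamma$.

\emph{Step 4: a function that decreases everywhere.}
The barrier makes progress in the core but loses near the target. We pay for the loss by giving the envelope more weight below the level $-M$. Set
\[
B=C_1e^{AD_0},\qquad J=4ABC_2/c_1,\qquad H(t)=t+J\min\{t+M,0\},\qquad V=H\circ Y-BQ .
\]
The function $H$ is increasing and concave. A supergradient of $H$ at $Y(x)$ is $\lambda=1$ if $Y(x)>-M$, and $\lambda=1+J$ otherwise. Therefore
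\[
V(x_{k+1})\le V(x)+\delta,\qquad\delta=\lambda\delta_1-B\big(Q(z)-Q(x)\big).
\]
We bound $\E_k\delta$ using \eqref{eq:delta1} and \eqref{eq:barrier}.
\begin{itemize}
\item In the core, $\lambda=1$ and $1<D\le D_0$. So $\E_k\delta\le\gamma(C_1-c_1S)-B\gamma e^{-AD_0}=-c_1\gamma S$.
\item If $x$ is outside the core and $D\ge1$, then $\E_k\delta\le\lambda\E_k\delta_1\le-c_1\gamma S/2$.
\item If $D<1$, then by \eqref{eq:target} the point $x$ is outside the core and $\lambda=1+J$. So
\[
\E_k\delta\le-(1+J)c_1\gamma S/2+2ABC_2\gamma\le-c_1\gamma S/2 .
\]
\end{itemize}
Together with the second moment bounds and \eqref{eq:local}, this gives a constant $C_3$ such that, in all cases,
\begin{equation}\label{eq:V}
\E_k\delta\le-c_1\gamma S/2,\qquad\E_k\delta^2\le C_3\gamma S,\qquad|V(x)|\le C_3S .
\end{equation}

\emph{Step 5: the exit time.}
Let $\eta=c_1/(2C_3)$ and $G(t)=\eta^{-1}\operatorname{arcsinh}(\eta t)$. The function $1/G'(t)=\sqrt{1+\eta^2t^2}$ is $\eta$-Lipschitz and at least one. Hence $|G'(t+t')-G'(t)|\le\eta|t'|G'(t)$, and integration gives
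\[
G(t+t')\le G(t)+G'(t)\big(t'+\eta t'^2/2\big)\qquad\text{for all }t,t'\in\R .
\]
Since $G$ is increasing, \eqref{eq:V} and $S\ge1$ imply
\[
\E_kG(V(x_{k+1}))\le G(V(x))-\frac{c_1\gamma S}{4(1+\eta C_3S)}\le G(V(x))-c\gamma .
\]
We have $V\ge-C/\gamma$ on $\R^n$, because $\Phi$ is bounded below. On $\{\tau>N\}$ we also have $V(x_N)\le C/\gamma$. Summing over $N\le k<\min\{\tau,N'\}$ and taking expectations gives
\[
c\gamma\,\E\big[\min\{\tau,N'\}-N\big]\le2G(C/\gamma)\le C\log\gamma^{-1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:avoid}
Let Assumptions~\ref{as:f}, \ref{as:noise} and~\ref{as:step} hold. If a subregular stationary point $\bar x$ is not a local minimizer, then $\Prob(x_k\to\bar x)=0$.
\end{corollary}

\begin{proof}
For large $N$, apply Theorem~\ref{thm:escape} with $N'=2N$, $\gamma=a_1(2N)^{-\alpha}$ and $\Lambda=2a_2/a_1$. By Markov's inequality,
\[
\Prob\big(\|x_k-\bar x\|\le r\text{ for all }k\ge N\big)\le CN^{\alpha-1}\log N .
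\]
The left side is non-decreasing in $N$ and the right side tends to zero. So the left side vanishes for every $N$.
\end{proof}

\begin{remark}
Noise does repair the example of \cite{nlr}. There, $\F=\{x\in\R^2:x_1+x_2\le0\}$, and the origin is a strict saddle point with zero gradient and Hessian $\mathbf H=\left(\begin{smallmatrix}0&-1\\-1&1\end{smallmatrix}\right)$. This matrix is invertible, and it maps the boundary direction $(1,-1)$ to $(1,-2)$, which is not normal to the boundary. Hence $\dist(0,\mathbf Hx+N_\F(x))\ge c\|x\|$ on $\F$. Since $\nabla f(x)=\mathbf Hx+o(\|x\|)$, the origin is subregular. Corollary~\ref{cor:avoid} applies, although strict complementarity fails.
\end{remark}

\section{Generic Instances: Convergence to Local Minimizers over Any Convex Set}\label{sec:generic}

We now answer Question 2. For $v\in\R^n$, write $f_v(x)\triangleq f(x)-\ip{v}{x}$.

\subsection{Subregularity Is Generic}

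We use two classical facts about a Lipschitz map $\Gamma:\R^n\to\R^n$ \cite{eg}. It is differentiable almost everywhere. Moreover, for measurable $E$, the measure of $\Gamma(E)$ is at most $\int_E|\det\nabla\Gamma|$.

\begin{lemma}\label{lem:generic}
For almost every $v\in\R^n$, all stationary points of $f_v$ on $\F$ are subregular.
\end{lemma}

\begin{proof}
For each large integer $R$, let $\Phi_R$ be the envelope of the unperturbed $f$ for the ball of radius $R$ about the origin. The map $\nabla\Phi_R$ is Lipschitz. Let $E_R$ be the set where it is not differentiable or has a singular derivative. By the two facts above, $\bigcup_R\nabla\Phi_R(E_R)$ is a null set.

Let $v$ lie outside this set, and let $\bar x$ be stationary for $f_v$, that is, $v\in\partial f(\bar x)+N_\F(\bar x)$. Take $R>\|\bar x\|+1$ and put $\bar z=\bar x+v/(2\rho)$. By \eqref{eq:minty}, $\pi(\bar z)=\bar x$ and $\nabla\Phi_R(\bar z)=v$. Thus $\bar z\notin E_R$, and there are $c>0$ and $\delta\in(0,1)$ such that
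\[
\|\nabla\Phi_R(z)-v\|\ge c\|z-\bar z\|\qquad\text{for }\|z-\bar z\|\le2\delta .
\]
Let $x\in\F$ with $\|x-\bar x\|\le\delta$, and let $v'\in\partial f(x)+N_\F(x)$. If $\|v'-v\|>2\rho\delta$, then $\|x-\bar x\|\le\|v'-v\|/(2\rho)$. Otherwise, $z=x+v'/(2\rho)$ is within $2\delta$ of $\bar z$, with $\pi(z)=x$ and $\nabla\Phi_R(z)=v'$. Then
\[
\|x-\bar x\|\le2\|z-\bar z\|\le(2/c)\|v'-v\| .
\]
Taking the infimum over $v'$ gives the error bound for $f_v$.
\end{proof}

\begin{remark}\label{rem:manifold}
In contrast, active manifolds are not generic, even for a quadratic objective. Take $\varphi\in C^1(\R)$ with Lipschitz derivative such that $1\le\varphi''\le2$ almost everywhere and $\varphi$ is $C^2$ on no interval. Let $\F=\{x\in\R^2:x_2\ge\varphi(x_1)\}$ and $f(x)=x_2-2x_1^2$. For \emph{every} $\|v\|<1$, the function $f_v$ has a single stationary point on $\F$, namely its maximizer along the boundary. An active manifold in the sense of \cite{dd22,bhs,ddj} would be a $C^2$ manifold inside $\F$ containing all nearby points of small residual. It would therefore coincide locally with the boundary, which is not $C^2$.
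\end{remark}

\subsection{Convergence Results}

It remains to know that the iterates converge. The proof of the next lemma follows standard lines in stochastic approximation \cite{benaim}.

\begin{lemma}\label{lem:conv}
Let Assumptions~\ref{as:f}, \ref{as:noise} and~\ref{as:step} hold, and suppose that all stationary points are isolated. Then, almost surely, the sequence \eqref{eq:sgd} is unbounded or converges to a stationary point.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\F\subseteq\R^n$ be any non-empty closed convex set and let $f$ be any locally weakly convex function. There is a Lebesgue null set, depending only on $f$ and $\F$, such that the following holds for every $v$ outside it.

Apply \eqref{eq:sgd} to $f_v$ from any initial point in $\F$, under Assumptions~\ref{as:noise} and~\ref{as:step}. Almost surely on the event that the iterates are bounded, they converge to a strict local minimizer $x^*$ of $f_v$ on $\F$. More precisely, for some $c>0$,
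\[
f_v(x)\ge f_v(x^*)+c\|x-x^*\|^2\qquad\text{for all $x\in\F$ near $x^*$.}
\]
On the same event, $k^{\alpha/2}\|x_k-x^*\|$ is bounded in probability.

In particular, if $\F$ is compact and $f\in C^2$, the iterates converge with probability one to a second order stationary point of $f_v$ on $\F$.
\end{theorem}

\begin{proof}
Take $v$ as in Lemma~\ref{lem:generic} and rename $f_v$ as $f$. All stationary points are subregular. Hence they are isolated, and there are at most countably many. By Lemma~\ref{lem:conv}, bounded iterates converge almost surely to one of them. By Corollary~\ref{cor:avoid}, the limit is almost surely a local minimizer. Lemma~\ref{lem:dich}(i) gives the quadratic growth.

For the rate, fix a local minimizer and translate so that it is the origin and $f(0)=0$. Let $U$ be a ball about it on which \eqref{eq:local}, the bound of Lemma~\ref{lem:dich}(i), and $f\circ\pi\ge0$ all hold. Fix $N$ and put
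\[
m_k=\E\big[\Phi(x_k)\,\mathbf 1\{x_N,\dots,x_k\in U\}\big].
\]
When $x_k\in U$, the upper bound on $\Phi(x_{k+1})$ in Lemma~\ref{lem:step} is non-negative, and $\|\nabla\Phi(x_k)\|^2\ge c\,\Phi(x_k)$. Therefore
\[
m_{k+1}\le(1-c\gamma_k)m_k+C\gamma_k^2 .
\]
Since $\alpha<1$, this recursion gives $m_k=\mathcal O(k^{-\alpha})$ \cite{chung}. So $k^{\alpha}\|x_k\|^2$ is bounded in expectation on the event that $x_k\in U$ for all $k\ge N$. As $N$ grows, these events cover $\{x_k\to0\}$. There are at most countably many possible limits, so the claim follows.
\end{proof}

\begin{remark}
The proof uses the perturbation only to make all stationary points subregular. When this already holds, one may take $v=0$. An example is any quadratic program with finitely many stationary points, by the upper Lipschitz continuity of polyhedral multifunctions \cite{robinson}. In general, Theorem~\ref{thm:trap} with $\beta=\alpha$ shows that ``almost every'' cannot be replaced by ``every'' for any $\alpha\in(0,1)$.
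\end{remark}

\begin{remark}
The vector $v$ can be drawn once from any density, supported in an arbitrarily small ball. The limit is a local minimizer of $f_v$, and its residual for $f$ is at most $\|v\|$. It need not be close to a local minimizer of $f$. Our constants depend on the instance and are not claimed to be polynomial in $n$, so there is no conflict with the hardness results of \cite{nlr,ahmadi}. Step-sizes of order $1/k$ are not covered by Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ahmadi} A.~A. Ahmadi and J.~Zhang. On the complexity of finding a local minimizer of a quadratic function over a polytope. \emph{Math. Program.}, 195, 2022.
\bibitem{houdini} D.~Avdiukhin and G.~Yaroslavtsev. HOUDINI: Escaping from moderately constrained saddles. In \emph{IJCAI}, 2023.
\bibitem{benaim} M.~Bena\"im. Dynamics of stochastic approximation algorithms. In \emph{S\'eminaire de Probabilit\'es XXXIII}. Springer, 1999.
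\bibitem{bhs} P.~Bianchi, W.~Hachem, and S.~Schechtman. Stochastic subgradient descent escapes active strict saddles on weakly convex functions. \emph{Math. Oper. Res.}, 49, 2024.
\bibitem{brandiere} O.~Brandi\`ere and M.~Duflo. Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 32, 1996.
\bibitem{chung} K.~L. Chung. On a stochastic approximation method. \emph{Ann. Math. Statist.}, 25, 1954.
\bibitem{dd19} D.~Davis and D.~Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. \emph{SIAM J. Optim.}, 29, 2019.
\bibitem{dd22} D.~Davis and D.~Drusvyatskiy. Proximal methods avoid active strict saddles of weakly convex functions. \emph{Found. Comput. Math.}, 22, 2022.
\bibitem{ddj} D.~Davis, D.~Drusvyatskiy, and L.~Jiang. Active manifolds, stratifications, and convergence to local minima in nonsmooth optimization. arXiv:2108.11832.
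\bibitem{dr} A.~L. Dontchev and R.~T. Rockafellar. \emph{Implicit Functions and Solution Mappings}. Springer, 2nd edition, 2014.
\bibitem{dil} D.~Drusvyatskiy, A.~D. Ioffe, and A.~S. Lewis. Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.}, 26, 2016.
\bibitem{dl} D.~Drusvyatskiy and A.~S. Lewis. Generic nondegeneracy in convex optimization. \emph{Proc. Amer. Math. Soc.}, 139, 2011.
\bibitem{dmn} D.~Drusvyatskiy, B.~S. Mordukhovich, and T.~T.~A. Nghia. Second-order growth, tilt stability, and metric regularity of the subdifferential. \emph{J. Convex Anal.}, 21, 2014.
\bibitem{ds} P.~Dvurechensky and M.~Staudigl. Barrier algorithms for constrained non-convex optimization. In \emph{ICML}, 2024.
\bibitem{eg} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{ge} R.~Ge, F.~Huang, C.~Jin, and Y.~Yuan. Escaping from saddle points: online stochastic gradient for tensor decomposition. In \emph{COLT}, 2015.
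\bibitem{gt} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{jin} C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade, and M.~I. Jordan. How to escape saddle points efficiently. In \emph{ICML}, 2017.
\bibitem{kpp} A.~Kontogiannis, I.~Panageas, and V.~Pollatos. The computational complexity of avoiding strict saddle points in constrained optimization. arXiv:2604.02285, 2026.
\bibitem{lee} J.~D. Lee, M.~Simchowitz, M.~I. Jordan, and B.~Recht. Gradient descent only converges to minimizers. In \emph{COLT}, 2016.
\bibitem{jli} J.~Li. Nonminimizing attraction of stochastic subgradient methods on semialgebraic functions. arXiv:2610.11298, 2026.
\bibitem{lihu} S.~Li and J.~Hu. Stochastic subgradient descent at sharply repulsive points: A bounded noise counterexample and Gaussian noise avoidance. arXiv:2610.07777, 2026.
\bibitem{snap} S.~Lu, M.~Razaviyayn, B.~Yang, K.~Huang, and M.~Hong. SNAP: Finding approximate second-order stationary solutions efficiently for non-convex linearly constrained problems. arXiv:1907.04450, 2019.
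\bibitem{minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29, 1962.
\bibitem{mokhtari} A.~Mokhtari, A.~Ozdaglar, and A.~Jadbabaie. Escaping saddle points in constrained optimization. In \emph{NeurIPS}, 2018.
\bibitem{murty} K.~G. Murty and S.~N. Kabadi. Some NP-complete problems in quadratic and nonlinear programming. \emph{Math. Program.}, 39, 1987.
\bibitem{nlr} M.~Nouiehed, J.~D. Lee, and M.~Razaviyayn. Convergence to second-order stationarity for constrained non-convex optimization. arXiv:1810.02024, 2018.
\bibitem{nr} M.~Nouiehed and M.~Razaviyayn. A trust region method for finding second-order stationarity in linearly constrained non-convex optimization. arXiv:1904.06784, 2019.
\bibitem{pemantle} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18, 1990.
\bibitem{qiu} J.~Qiu, B.~Ma, A.~Milzarek, and J.~Zhang. Stochastic saddle avoidance beyond unit excitation and smoothness: A pathwise Lyapunov--Perron framework. arXiv:2608.03001, 2026.
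\bibitem{rs} H.~Robbins and D.~Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}. Academic Press, 1971.
\bibitem{robinson} S.~M. Robinson. Some continuity properties of polyhedral multifunctions. \emph{Math. Program. Study}, 14, 1981.
\bibitem{rw} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:drift}}\label{app:drift}

Put $d=n-1$. The hypothesis on $n$ gives $d\ge52p+62$. Choose $\epsilon\in(0,1/4]$ with
\begin{equation}\label{eq:eps}
2a\epsilon\le1,\qquad24(p+1)a\epsilon^2\le1,\qquad8\theta\epsilon\le a .
\end{equation}
We drop the index $k$ from $\gamma_k,\sigma_k,T_k,\ell_k$. The symbol $o(\cdot)$ refers to $k\to\infty$, uniformly over $x\in\mathcal U_k$. Note that $\gamma\le a$ and $\sigma^2\le aT$.

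Write the truncated noise as $\zeta=(\zeta',\zeta'')\in\R^d\times\R$. It is rotation invariant, its moments are bounded in $k$, and for large $k$ its covariance is $\nu I$ with $\nu\in[1/2,1]$. Also $\sigma\|\zeta\|\le\sqrt a\,T^{9/20}=o(\ell)$. The update is
\[
u^+=mu+\sigma\zeta',\qquad w^+=(w-\gamma\,\partial_wf+\sigma\zeta'')_+,\qquad m=1-\gamma(s^2+w).
\]
On $\mathcal U_k$ we have $0\le m\le1$ and $w\le s/4$, hence $\partial_wf\ge s/4\ge\ell/4$. For large $k$ we also have $s^+\le2s$. Since $8w^2+2\gamma sw=o(s)$, the number $Y=Y_k(x)$ lies in $[s/2,s]$.

\medskip\noindent\emph{Proof of \eqref{eq:d1}.}
If $w^+>0$, then
\[
(w+\sigma\zeta'')^2=(w^++\gamma\,\partial_wf)^2\ge(w^+)^2+\gamma sw^+/2\ge(w^+)^2+\gamma_{k+1}s^+w^+/4 .
\]
The inequality between the outer terms is trivial if $w^+=0$. Thus $Y_{k+1}(x^+)\ge s^+-8(w+\sigma\zeta'')^2$. Expanding and using $m^2\ge1-2\gamma(s^2+w)$, we get $Y_{k+1}(x^+)\ge Y+\Delta$, where
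\[
\Delta=-2\gamma s^3+2\sigma\big(m\ip{u}{\zeta'}-8w\zeta''\big)+\sigma^2\big(\|\zeta'\|^2-8(\zeta'')^2\big).
\]
Since $w^2=o(s)$ and $\sigma^2=o(s)$, for large $k$ we have
\begin{align*}
\E\Delta&\ge-2\gamma s^3+\sigma^2(d-8)/2,\\
\E\Delta^2&\le12\gamma^2s^6+12\sigma^2(s+64w^2)+C\sigma^4\le12\gamma^2s^6+13\sigma^2s .
\end{align*}
By \eqref{eq:eps}, $|\Delta|/Y\le4a\epsilon^2+o(1)\le1/(2p+4)$. In particular, $Y+\Delta>0$ and $(1-|\Delta|/Y)^{-p-2}\le2$. Taylor's formula gives
\begin{align*}
\E(Y+\Delta)^{-p}-Y^{-p}&\le pY^{-p-1}\big[-\E\Delta+(p+1)\E\Delta^2/Y\big]\\
&\le pY^{-p-1}\big[2\gamma s^3-\sigma^2(d-8)/2+(p+1)(24\gamma^2s^5+26\sigma^2)\big]\\
&\le pY^{-p-1}\big[3\gamma s^3-\sigma^2\big],
\end{align*}
where the last line uses \eqref{eq:eps} and $d\ge52p+62$. This expression is positive only if $s^3>T/3$, and then it is at most $Cs^{2-p}\le CT^{-p/3}$. Multiplying by $\ell_{k+1}^p\le\ell^p=T^{2p/5}$ proves \eqref{eq:d1}.

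\medskip\noindent\emph{Proof of \eqref{eq:d2}.}
Let $z=(w-\gamma\ell/4)_+$, so that $w^+\le|z+\sigma\zeta''|$. Put $\lambda=\ell_k/\ell_{k+1}$ and $y=\lambda z$. For large $k$ we have $\lambda\le1+\theta/k\le1+\theta\gamma/a$, because $\alpha\le1$.

If $z>0$, then $z\le\epsilon\ell$ and \eqref{eq:eps} give $y\le z+\gamma\ell/8=w-\gamma\ell/8$. So, whether or not $z>0$,
\[
y^{2p}+\gamma\ell y^{2p-1}/8\le w^{2p}.
\]
As $\zeta''$ is symmetric,
\[
\lambda^{2p}\,\E(w^+)^{2p}\le y^{2p}+C\sigma^2y^{2p-2}+C\sigma^{2p}\le w^{2p}+y^{2p-2}\big(C\sigma^2-\gamma\ell y/8\big)+C\sigma^{2p}.
\]
The middle term on the right is positive only if $y\le CT/\ell\le CT^{1/2}$. Hence the right side is at most $w^{2p}+CT^p$. Dividing by $\ell^{2p}=T^{4p/5}$ proves \eqref{eq:d2}.

\medskip\noindent\emph{Proof of \eqref{eq:d3}.}
Since $\E\zeta'=0$ and $m^{2p}\le1-\gamma s^2$, Taylor's formula for $\|\cdot\|^{2p}$ gives
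\[
\E(s^+)^p\le m^{2p}s^p+C\sigma^2s^{p-1}+C\sigma^{2p}\le s^p-\tfrac12\gamma s^{p+2}+s^{p-1}\big(C\sigma^2-\tfrac12\gamma s^3\big)+CT^p .
\]
The third term on the right is positive only if $s^3\le CT$, and then it is at most $CT^{(p+2)/3}$. This proves \eqref{eq:d3}.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

It suffices to fix a large integer $R$ and work on the event that all iterates lie in $\mathcal K=\{x\in\F:\|x\|\le R\}$. Let $\Phi$ be the envelope for the ball of radius $R+1$. The set $Z$ of stationary points in $\mathcal K$ is the zero set of $\nabla\Phi$ in $\mathcal K$. It is compact and discrete, hence finite. Write $h_k=g_k+\xi_k$.

\medskip\noindent\emph{Lyapunov functions.}
Take $\bar x\in Z$ and a rational $\epsilon>0$ such that all other points of $Z$ are at distance more than $2\epsilon$ from $\bar x$. Let $\chi(x)$ be a smooth non-decreasing function of $\|x-\bar x\|$ that equals $0$ for $\|x-\bar x\|\le\epsilon$ and $1$ for $\|x-\bar x\|\ge2\epsilon$. Projection does not increase the distance to $\bar x$, so
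\[
\chi(x_{k+1})\le\chi(x_k-\gamma_kh_k)\le\chi(x_k)-\gamma_k\ip{\nabla\chi(x_k)}{h_k}+C\gamma_k^2\|h_k\|^2 .
\]
On $\mathcal K$ the subgradients of $f$ are bounded. Also $\|\nabla\chi\|\le C\|\nabla\Phi\|^2$ on $\mathcal K$, because the support of $\nabla\chi$ is compact and misses $Z$. Fix a small $t>0$, and let $\Psi$ be either $\Phi$ or $\Phi+t\chi$. By Lemma~\ref{lem:step}, whenever $x_k\in\mathcal K$,
\begin{gather*}
\Psi(x_{k+1})\le\Psi(x_k)-\tfrac18\gamma_k\|\nabla\Phi(x_k)\|^2+e_k,\\
e_k=\mathbf 1\{x_k\in\mathcal K\}\big(-\gamma_k\ip{\nabla\Psi(x_k)}{\xi_k}+C\gamma_k^2\|h_k\|^2\big).
\end{gather*}
For $\Psi=\Phi$, this holds whether or not $Z$ is empty.

\medskip\noindent\emph{The errors.}
Split the large indices into consecutive blocks $I_j$ with $1\le\sum_{k\in I_j}\gamma_k\le2$. Let $A_j$ be the largest absolute partial sum, within $I_j$, of the martingale terms of $e_k$. Let $B_j$ be the sum of the quadratic terms over $I_j$. The inequalities of Burkholder, Minkowski and H\"older give
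\[
\E A_j^q+\E B_j^{q/2}\le C\Big(\sum_{k\in I_j}\gamma_k^2\Big)^{q/2}\le C\sum_{k\in I_j}\gamma_k^{1+q/2}.
\]
This is summable in $j$ by Assumption~\ref{as:step}, so $A_j,B_j\to0$ almost surely. An interval of indices $[k,l)$ meets at most $2+\sum_{i=k}^{l-1}\gamma_i$ blocks. Hence there are random numbers $\epsilon_k\to0$ such that, on our event, for all large $k$ and all $l>k$,
\begin{equation}\label{eq:window}
\Psi(x_l)-\Psi(x_k)\le2\epsilon_k+\sum_{i=k}^{l-1}\gamma_i\Big(\epsilon_k-\tfrac18\|\nabla\Phi(x_i)\|^2\Big).
\end{equation}
Almost surely, this holds for all of the countably many functions $\Psi$ at once, each with its own sequence $\epsilon_k$.

\medskip\noindent\emph{Convergence.}
Since $\Phi$ is bounded below and $\sum_k\gamma_k=\infty$, inequality \eqref{eq:window} forces $\liminf_k\|\nabla\Phi(x_k)\|=0$. So some $\bar x\in Z$ is a limit point of the iterates.

We claim that each sequence $\Psi(x_k)$ converges. If not, there is an interval $[b_1,b_2]$ with $b_1<b_2$ that lies strictly between its lower and upper limits and misses the finite set $\Psi(Z)$. By compactness, $\|\nabla\Phi\|$ is bounded away from zero on $\mathcal K\cap\Psi^{-1}([b_1,b_2])$. There are arbitrarily large $k<l$ with $\Psi(x_k)<b_1$, $\Psi(x_l)>b_2$, and $\Psi(x_i)\in[b_1,b_2]$ for $k<i<l$. For large $k$, the terms with $i>k$ in \eqref{eq:window} are negative. So $b_2-b_1\le(2+\gamma_k)\epsilon_k$, which is impossible.

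Applying the claim to $\Phi$ and to $\Phi+t\chi$ shows that $\chi(x_k)$ converges. If $\chi$ is centered at the limit point $\bar x$, its limit is zero, and so $\|x_k-\bar x\|<2\epsilon$ for all large $k$. Since $\epsilon$ can be arbitrarily small, $x_k\to\bar x$.\hfill$\blacksquare$

\end{document}
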